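\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\ci}{\,\hat{\circ}\,}
\newenvironment{proof*}{\begin{proof}}{\qed\end{proof}}

\begin{document}
\title{How to Compute the Valuedness of Compositions of Top-Down Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Valuedness of Compositions of Top-Down Tree Transducers}
\institute{}
\maketitle

\begin{abstract}
We prove that the maximal number of outputs per input, finite or infinite, is
computable for compositions of top-down tree transducers. If this number is
$k<\infty$, then the composition is effectively a union of $k$ deterministic
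transducers with look-ahead, and its equivalence with any other composition is
decidable. For compositions of $n$ transducers, functionality and
$k$-valuedness are complete for $n$-fold exponential time.
\end{abstract}

\section{Introduction}

A nondeterministic transducer may translate one input into several outputs.
The supremum of the number of outputs per input is its \emph{valuedness}. The
transducer is \emph{functional}, \emph{$k$-valued}, or \emph{finite-valued} if
its valuedness is at most~$1$, at most~$k$, or finite, respectively. One reason
to study these properties is that equivalence is undecidable for unrestricted
nondeterministic transducers, even on strings~\cite{Gri68}.

For one-way string transducers, Weber showed that finite-valuedness is
decidable~\cite{Web90} and that a $k$-valued transducer is a union of $k$
functional ones~\cite{Web96}. Filiot et al.\ extended both results to copyless
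streaming string transducers~\cite{FJLMPW25}. For one bottom-up tree
transducer, Seidl proved that $k$-valuedness and finite-valuedness are
decidable, that a finite-valued transducer is a finite union of functional
ones, and that equivalence of such transducers is decidable~\cite{Sei94}.

Less is known about top-down tree transducers, which can copy a subtree and
then translate the copies independently. \'Esik showed that their functionality
is decidable~\cite{Esi81}. Maneth, Seidl, and Vu extended this to arbitrary
compositions of top-down and bottom-up transducers~\cite{MSV22}; in the
functional case, a construction of Engelfriet~\cite{Eng78} then yields one
deterministic transducer with look-ahead. These results concern valuedness one
only, and~\cite{MSV22} gives no complexity bounds. Maneth's survey lists
equivalence of $k$-valued top-down transducers as open~\cite[Sect.~4.1]{Man14}.

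In this paper we extend the theorem of~\cite{MSV22} to every valuedness. For an
arbitrary composition $\tau$ we show the following (Theorem~\ref{thm:main}).
\begin{itemize}
\item The valuedness of $\tau$ is computable. In particular, it is decidable
whether $\tau$ is finite-valued.
\item If the valuedness is $k<\infty$, then $\tau$ is effectively a union of
$k$ deterministic top-down transducers with look-ahead.
\item If $\tau$ is finite-valued, then it is decidable whether another
composition is included in $\tau$, or equivalent to it.
\end{itemize}
To our knowledge, these statements are new even for a single top-down
transducer. We also determine the exact complexity of the problem solved
in~\cite{MSV22}: for $n$ top-down transducers, functionality and $k$-valuedness
are $n$-\textsc{Exptime}-complete. For finite-valuedness, our upper and lower
bounds differ by a constant number of exponentials (Theorem~\ref{thm:compl}).

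The proof has two parts. First we replace $\tau$ by one bottom-up device with
several registers, using a variant of the product constructions
of~\cite{Bak79,MSV22}. This device may miss some outputs of $\tau$. However, if
trees are viewed as $0/1$-vectors, then its outputs have the same affine hull
as those of $\tau$. An affine space of dimension $d$ contains at most $2^d$
such vectors, so finite-valuedness is preserved.

Second, we discard every run of this device for which a lexicographically
smaller run produces the same output with a small delay. This strategy is due
to Sakarovitch and de Souza for strings~\cite{SS10} and is also used
in~\cite{FJLMPW25}; bounded delays between tree transducers go back
to~\cite{Esi81}. Our main technical result is that, for a finite-valued device,
a \emph{computable} delay leaves only boundedly many runs per input. Bounded
ambiguity of tree automata is decidable~\cite{Sei89}, and the result follows.

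One algorithm and the lower bound are deferred to the Appendix.

\section{Top-Down Tree Transducers and Register Transducers}

Trees are finite, ranked and ordered. Positions are sequences of child numbers,
and $t/\pi$ is the subtree of $t$ at position $\pi$. The height $\hgt$ of a leaf
is $0$, and that of a tuple is the maximal height of its components. A
\emph{context} is a tree with one hole. A bound is \emph{elementary} if it is a
tower of exponentials of fixed height.

\begin{definition}
A \emph{top-down tree transducer} (\emph{transducer} for short) is a tuple
$T=(Q,\Sigma,\Delta,R,q_0)$ of states, input and output alphabets, rules, and an
initial state. A rule has the form $q(a(x_1,\dots,x_r))\to\xi$, where $\xi$ is a
tree over $\Delta$ whose leaves may also be \emph{calls} $q'(x_i)$. The set
$T(s)$ consists of the trees over $\Delta$ into which $q_0(s)$ can be rewritten.
\end{definition}

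The composition $\tau=T_1\ci\cdots\ci T_n$ applies $T_1$ first, and
$\val(\tau)=\sup_s|\tau(s)|$. In a transducer \emph{with look-ahead}, a rule may
require its subtrees to belong to given regular tree languages.

\subsection{Term Maps and Equations}

Let $\TT$ be the set of trees over the final output alphabet. We may assume that
this alphabet has a constant and a symbol of positive rank. A \emph{term map}
$F\colon\TT^m\to\TT^{m'}$ is given by $m'$ terms in $m$ variables. We identify
the variables with the components of the argument, and we write $F[x]$ and $a[x]$
for component $x$ of a map and of a tuple. A term map is \emph{nondeleting} if
every variable occurs in it. Such a map is injective.

Let $\chi(a)$ be the $0/1$-vector that indicates which triples (component,
position, label) occur in the tuple $a$. Then $\chi F(a)$ is a constant plus a
sum of linear functions of the vectors $\chi(a[x])$. Hence, if the argument is
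split into blocks,
\begin{equation}\label{eq:aff}
\chi F(b_1,\dots,b_r)-\chi F(\bar a)=
\sum_{i=1}^{r}\bigl(\chi F(a_1,\dots,b_i,\dots,a_r)-\chi F(\bar a)\bigr),
\end{equation}
where $\bar a=(a_1,\dots,a_r)$. We write $\aff O$ for the rational affine hull of
$\chi(O)$. Applying~\eqref{eq:aff} to both sides of an equation gives:
\begin{itemize}
\item[(R)] If a system of term equations holds at $\bar a$ and at each tuple
$(a_1,\dots,b_i,\dots,a_r)$, then it holds at $(b_1,\dots,b_r)$.
\end{itemize}

A \emph{flat} is the solution set in $\TT^m$ of a satisfiable system of term
equations. By unification it has a \emph{solved form}, which expresses all
variables by terms in some free variables. Its \emph{dimension} is the least
number of free variables needed. A proper subflat has smaller dimension. The
\emph{height} of a flat is the least height of its points, which is also the
height of its solved form. So there are only elementarily many flats of a given
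height.

A set is \emph{$c$-closed} if it is a union of at most $c$ flats, and
\emph{closed} if this holds for some $c$. Taking the preimage under a term map,
or fixing some components, preserves $c$-closedness. Such disjunctions of
equations are familiar from program analysis~\cite{MRS05}.

\begin{lemma}\label{lem:flats}
\begin{enumerate}
\item[(a)] A satisfiable system in $m$ variables with terms of height at most
$H$ has a solution of height at most $2^mH$.
\item[(b)] A flat contained in a finite union of flats is contained in one of
them.
\item[(c)] Every subset of $\TT^m$ has a least closed superset.
\item[(d)] Let $a_1,\dots,a_n\in\TT^m$ and let $X_1,\dots,X_n$ be $c$-closed. If
$a_i\notin X_i$ and $a_j\in X_i$ for all $j>i$, then $n\le(c+1)^m$.
\end{enumerate}
\end{lemma}
\begin{proof*}
(a) Eliminating one variable at most doubles all heights.

(b) By passing to the free variables, it suffices to show that $\TT^d$ is not a
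finite union of proper flats. Each proper flat satisfies an equation $y=\zeta$
where $y$ does not occur in $\zeta$. Finitely many such equations all fail at a
point whose components have heights that are large and far apart.

(c) By (b), passing to a proper closed subset decreases the multiset of
dimensions of the maximal flats. So descending chains of closed sets are finite.

(d) We show $n\le(c+1)^d$ if all points lie in a flat $E$ of dimension $d$. The
case $d=0$ is clear. Otherwise $a_2,\dots,a_n$ lie in at most $c$ subflats of $E$
that miss $a_1$. By induction, $n\le1+c(c+1)^{d-1}$.
\end{proof*}

\subsection{Register Transducers}

Our intermediate model is a nondeleting, possibly copying, multi bottom-up tree
transducer (cf.~\cite{ELM09}).

\begin{definition}
A \emph{register transducer} $A$ is a nondeterministic bottom-up tree automaton
in which each state $p$ has $\ar(p)\ge0$ \emph{registers}. Each transition
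$a(p_1,\dots,p_r)\to p$ carries a nondeleting term map
$\TT^{\ar(p_1)}\times\dots\times\TT^{\ar(p_r)}\to\TT^{\ar(p)}$. Final states have
one register.
\end{definition}

A \emph{run} labels the input nodes consistently with transitions, and thereby
computes a \emph{value} at each node. A \emph{value of $p$} is the root value of
some run that ends in $p$. The set $A(s)$ consists of the root values of the
accepting runs on $s$. A run on a context defines a nondeleting, hence injective,
term map. A state is \emph{useful} if it occurs in an accepting run. We call $A$
\emph{$k$-ambiguous} if no input has more than $k$ accepting runs, and
\emph{finitely ambiguous} if this holds for some $k$. By $|A|$ we denote the
length of the description of $A$.

\begin{example}
Let a state have two loops for the same unary input symbol, with the maps
$(x,y)\mapsto(d(x,y),d(y,x))$ and $(x,y)\mapsto(d(y,x),d(x,y))$. Started on two
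distinct constants, the loops give different results at every step. For string
transducers, this would rule out finite-valuedness. Here, however, the second map
is the first one followed by a swap, and the swap commutes with both. So each
input has only two values. \hfill\qed
\end{example}

\begin{lemma}\label{lem:check}
Let $A$ be a register transducer with state set $P$ in which all $\ar(q)$ and all
input ranks are at most $m$. Let $p\in P$ and let $X$ be $c$-closed.
\begin{enumerate}
\item[(a)] If some value of $p$ lies outside $X$, then such a value is computed
on an input of height less than $|P|(c+1)^m$.
\item[(b)] Whether all values of $p$ lie in $X$ is decidable in time
$(|A|+|X|)^{\mathrm{poly}(m,c)}$, where $|X|$ is the size of the equations
defining $X$.
\end{enumerate}
\end{lemma}
\begin{proof*}
(a) Take a smallest run whose value is outside $X$. Let $v_1,\dots,v_n$ be nodes
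with the same state on one branch, listed from the top. Let $a_i$ be the value at
$v_i$, and let $X_i$ be the preimage of $X$ under the run on the context around
$v_i$. Then $a_i\notin X_i$, and minimality gives $a_j\in X_i$ for $j>i$. Now
apply Lemma~\ref{lem:flats}(d). Part (b) is proved in Appendix~\ref{app:alg}.
\end{proof*}

\section{From Compositions to Register Transducers}

A register transducer cannot simulate unboundedly many independent translations
of one subtree. We therefore allow only $k$ different translations per state and
input node, and we show that little is lost.

\begin{lemma}\label{lem:step}
Given a transducer $T$, a register transducer $A'$, and $k\ge2$, one can
construct a register transducer $A$ such that, for every input $s$ and
$O=\bigcup_{t\in T(s)}A'(t)$,
\[
\text{(a) } A(s)\subseteq O,\qquad
\text{(b) } |A(s)|\ge\min(k,|O|),\qquad
\text{(c) } \aff A(s)=\aff O .
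\]
The construction time is exponential, and the number of registers per state is
polynomial, in $|T|+|A'|+k$.
\end{lemma}
\begin{proof*}
A \emph{goal} is a pair $c=(q,p)$ of states of $T$ and $A'$. Let $W(c,s)$ be the
set of values that $A'$ computes in state $p$ on the outputs of $q(s)$. A
\emph{clause} for $c$ and an input symbol $a$ consists of a rule
$q(a(x_1,\dots,x_r))\to\xi$ and a run of $A'$ on $\xi$ that ends in $p$ and
assigns arbitrary states to the calls. Each occurrence of a call thus has a goal
$c_j$ and a variable $x_{i_j}$, where $j=1,\dots,h$, and the run defines a
nondeleting term map $F$. Different occurrences are rewritten independently, so
\begin{equation}\label{eq:W}
W(c,a(s_1,\dots,s_r))=\bigcup_{\text{clauses}}
F\bigl(W(c_1,s_{i_1})\times\dots\times W(c_h,s_{i_h})\bigr).
\end{equation}

The states of $A$ are sets $Z$ of goals, each paired with a \emph{colour} from
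$\{1,\dots,k\}$. For each element $((q,p),j)$, the state $Z$ has a block of
$\ar(p)$ registers. A transition $a(Z_1,\dots,Z_r)\to Z$ chooses, for each
element of $Z$, a clause and a colour for each call of this clause. The set $Z_i$
consists of exactly the coloured goals that are called on $x_i$. Each block of
$Z$ is computed by the map of its clause from the blocks of its calls. This is
nondeleting. The final states are the sets $\{((q_0,p),1)\}$ with $p$ final. The
size bounds are immediate, and (a) follows from~\eqref{eq:W} by induction.

Fix $s$. A \emph{selection of width $k$} chooses, for every goal $c$ and node
$v$, at most $k$ elements of $W(c,s/v)$, each obtained by a clause from values
chosen at the children of $v$. Number the chosen values by colours. This shows
that every value chosen at the root for a goal $(q_0,p)$ with $p$ final belongs
to $A(s)$.

For (b), we construct bottom-up a selection that always chooses
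$\min(k,|W(c,s/v)|)$ values. Consider the clauses whose term in~\eqref{eq:W} is
nonempty. If one of their calls has $k$ chosen values, then varying this call
yields $k$ distinct values, by injectivity. Otherwise all values of all their
calls are chosen, so all of $W(c,s/v)$ is available.

For (c), use the same construction with width $1$ to fix a \emph{default} in each
nonempty set $W(c,s/v)$. Let $U(c,v)$ consist of the values obtained by a clause
in which at most one call receives an element of its set $U$, and all other calls
receive their defaults. Each element of $U(c,v)$ is derived with at most one
non-default value per node. So it belongs to a selection of width $2$.
By~\eqref{eq:aff}, \eqref{eq:W} and induction, $\aff W(c,s/v)=\aff U(c,v)$.
This proves (c).
\end{proof*}

\begin{lemma}\label{lem:comp}
Given $\tau=T_1\ci\cdots\ci T_n$ and $k\ge2$, one can construct a register
transducer $A^{\tau,k}$ such that $A^{\tau,k}(s)\subseteq\tau(s)$ and, for every
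$s$ with $\tau(s)\neq\emptyset$,
\[
\min(k,|\tau(s)|)\ \le\ |A^{\tau,k}(s)|
\qquad\text{and}\qquad
|\tau(s)|\ \le\ 2^{|A^{\tau,k}(s)|-1}.
\]
The construction time is $n$-fold exponential, and the number of registers per
state is $(n-1)$-fold exponential, in a polynomial in $|\tau|+k$.
\end{lemma}
\begin{proof*}
Start with a register transducer for the identity and apply Lemma~\ref{lem:step}
to $T_n,\dots,T_1$. Properties (a)--(c) are preserved under unions of sets of
outputs, so they finally hold with $O=\tau(s)$. Thus $\aff\tau(s)$ has dimension
$d\le|A^{\tau,k}(s)|-1$. The projection to some $d$ coordinates is injective on
this space. Hence it contains at most $2^d$ vectors with entries $0$ and $1$.
\end{proof*}

\section{Valuedness of Register Transducers}

Fix a register transducer $A$ with at most $m$ registers per state, where
$1\le m\le|A|$.

\subsection{Construction of the Transducer $A_B$}

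To \emph{overwrite} the value of a run at a node means to replace it by another
tuple and to recompute the values above that node. Let $B\in\mathbb N$. Two
accepting runs on the same input are \emph{$B$-close} if they have the same
output and the following holds for each node $v$: their two values at $v$ can be
overwritten by tuples of height at most $B$ so that the outputs are again equal.

\begin{lemma}\label{lem:regular}
The pairs of $B$-close runs are recognized by a tree automaton that can be
constructed in time elementary in $|A|+B$.
\end{lemma}
\begin{proof*}
The automaton guesses for each node $v$ a flat $E_v$ of height at most $B$, whose
points are pairs of tuples, one for each run. It checks that the flat at the root
lies in the diagonal. It also checks that the two transitions at $v$ map
$E_{v1}\times\dots\times E_{vr}$ into $E_v$. This can be tested by substituting
solved forms and comparing terms.

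If the checks succeed, then all actual values lie in their flats. This remains
true when the values at $v$ are overwritten by a point of $E_v$. So the runs are
$B$-close.

Conversely, let the runs be $B$-close. Let $E_v$ be the set of all pairs that
give equal outputs when written at $v$. This is a flat of height at most $B$, and
it contains the actual pair. The check at $v$ succeeds by (R).
\end{proof*}

Order the runs on each input lexicographically, by the first node in preorder at
which they differ. Call an accepting run \emph{redundant} if it is $B$-close to a
smaller one. By Lemma~\ref{lem:regular}, the non-redundant accepting runs form a
regular tree language. Let $A_B$ run $A$ together with a deterministic bottom-up
automaton for this language, and let it record the last transition of $A$ in its
state.

The accepting runs of $A_B$ correspond bijectively to the non-redundant accepting
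runs of $A$. The least run with a given output is never redundant, so $A_B$ is
equivalent to $A$. It is constructed in time elementary in $|A|+B$.

\subsection{Correctness of $A_B$ for Some Bound $B$}

The next proof labels runs by irreducible components of an invariant, as is done
with the linear hull of a weighted automaton~\cite{BS21}.

\begin{lemma}\label{lem:kamb}
If $A$ is $k$-valued, then $A_B$ is $k$-ambiguous for some $B$.
\end{lemma}
\begin{proof*}
Consider the product of $k+1$ copies of $A$. For each of its states $\bar p$, let
$X_{\bar p}$ be the least closed set that contains all values of $\bar p$. Write
each $X_{\bar p}$ as a finite union of flats, its \emph{components}. Let $B$ be
the maximal height of a component.

The preimage of $X_{\bar p}$ under a transition into $\bar p$ is closed and
contains the product of the value sets of the children. Treating one argument at
a time, we see that it contains the product of their sets $X$. A product of flats
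is a flat. So, by Lemma~\ref{lem:flats}(b), the transition maps each product of
components into one component.

Given $k+1$ accepting runs on one input, we can therefore label the nodes
bottom-up by components, such that each transition maps the labels of the
children into the label of the parent. Since $A$ is $k$-valued, the label of the
root lies in the closed set of tuples with two equal entries. By
Lemma~\ref{lem:flats}(b), two fixed entries $i\ne j$ are equal on the whole
label. Overwriting the values at any node by a lowest point of its label keeps
the root value in the root label. So runs $i$ and $j$ are $B$-close. If they are
distinct, one of them is redundant.
\end{proof*}

This proof gives no bound on $B$ that is independent of $k$. Such a bound is what
we need in order to decide finite-valuedness.

\subsection{Patterns of a Finite-Valued Transducer}

Up to and including Lemma~\ref{lem:finamb}, we assume that $K=\val(A)$ is finite.
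A quantity is \emph{small} if it has an elementary bound that depends on $|A|$
\emph{only}. In particular, small bounds may not depend on $K$.

Let $p,q$ be useful states, possibly equal. A \emph{pattern} $u$ is a context
with three runs, leading from the hole to the root from $p$ to $p$, from $p$ to
$q$, and from $q$ to $q$. We denote their term maps by $f_u$, $h_u$, and $g_u$.
Patterns can be stacked. The pattern $u_1\cdots\underline{u_i}\cdots u_n$, in
which $u_1$ is lowest, has the maps
\[
f_{u_n}\cdots f_{u_1},\qquad
g_{u_n}\cdots g_{u_{i+1}}\,h_{u_i}\,f_{u_{i-1}}\cdots f_{u_1},\qquad
g_{u_n}\cdots g_{u_1}.
\]
Fix a value $z$ of $p$. Its image under the middle map is the $i$-th
\emph{thread}. By injectivity, distinct threads stay distinct when further
patterns are stacked on top. Since $q$ is useful, \emph{there are never more than
$K$ distinct threads}.

The \emph{type} of a term map records, for each component, whether it is a single
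variable, and the list of its variables in the order of their first occurrences.
The type of a composite is determined by the types of its factors. Let
$\varphi,\eta,\gamma$ be types with
\[
\varphi\varphi=\varphi,\qquad\gamma\gamma=\gamma,\qquad
\gamma\eta=\eta=\eta\varphi .
\]
If it is nonempty, we call the set of all patterns from $p$ to $q$ whose maps
$f,h,g$ have these types a \emph{class}. A class is closed under stacking. Fix a
class $S$.

The \emph{spine} of a pattern is the path from its root to its hole. The
\emph{profile} of a node $v$ consists of the three states at $v$ and, if $v$ is
on the spine, the types of the three maps from the hole to $v$. The number of
profiles is small. If the part below a node is replaced by a part with the same
profile, then the pattern stays in $S$. By removing repeated profiles on
branches, we can realize each occurring profile by a part of small size.

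\paragraph{Kinds of registers.}
Let $u\in S$. A register $x$ of $p$ is
\begin{itemize}
\item \emph{fixed} if $f_u[x]=x$,
\item \emph{looping} if $x$ occurs in $f_u[x]$ and is not fixed,
\item \emph{growing} if $f_u[x]$ contains a looping variable.
\end{itemize}
For a term $\zeta$ with a growing variable, let $\first(\zeta)$ be the variable
at the leftmost occurrence of a growing variable, and let $d(\zeta)$ be the depth
of this occurrence. A growing register $x$ is \emph{leading} if
$\first(f_u[x])=x$. These kinds do not depend on the choice of $u$. The registers
of $q$ are classified in the same way, using $g_u$, and are kept apart from those
of $p$ even if $p=q$.

Since $\varphi$ is idempotent, the relation ``$x'$ occurs in $f_u[x]$'' equals
its own square. Hence it is transitive, and each of its pairs is linked through a
register that is fixed or looping. This gives (G1) below, and (G2) follows by
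comparing the types of $f_u$ and $f_uf_u$. The same facts hold for $g_u$.
\begin{itemize}
\item[(G1)] The term $f_u[x]$ contains a growing variable if and only if $x$ is
growing. Otherwise it contains only fixed variables.
\item[(G2)] If $x$ is growing, then $\first(f_u[x])$ is leading. If $x$ is
leading, then $d(f_u[x])\ge1$. Hence $d(f_u^n[x])\ge n-1$ for every growing $x$.
\end{itemize}

\begin{lemma}\label{lem:grow}
For $u\in S$, the term $h_u[e]$ contains a growing variable if and only if $e$ is
growing.
\end{lemma}
\begin{proof*}
Consider the threads on stacks of copies of $u$. Suppose that $e$ is fixed and
$h_u[e]$ contains a growing variable. Then the $e$-components of the threads have
unbounded heights and never change. So there are more than $K$ threads.

Suppose that $e$ is looping and $h_u[e]$ contains no growing variable. Then the
$e$-component of a thread has bounded height when it is created, and its height
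increases with each further copy. Threads created sufficiently far apart are thus
distinct, which is again impossible.

For any other $e$, the identity $\eta=\gamma\eta$ says that the variables of
$h_u[e]$ are those of the terms $h_u[e']$ with $e'$ in $g_u[e]$. If $e$ is
growing, some such $e'$ is looping. Otherwise all of them are fixed.
\end{proof*}

\paragraph{Tall trees.}
Fix a finite set $S_0\subseteq S$ and finitely many tuples for $p$ and for $q$.
Consider all tuples obtained from these by applying maps $f_u,h_u,g_u$ with
$u\in S_0$, in any order that respects the states. By (G1) and
Lemma~\ref{lem:grow}, their non-growing components take only finitely many
values. Indeed, $f_u$ and $g_u$ keep the fixed components and compute the other
non-growing ones from them, while $h_u$ computes non-growing components from
non-growing ones.

Hence there is a \emph{threshold} $\theta$ with the following property. On all
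these tuples, the non-growing components have height at most $\theta$, and so
does the value of every subterm without growing variables of any composite of
these maps. The number $\theta$ need not be small.

Call a tree \emph{tall} if its height exceeds $\theta$. In a tall tree $t$, start
at the root and move to the leftmost tall child as long as there is one. Let
$\ell(t)$ be the number of steps. Put $\ell(t)=-1$ if $t$ is not tall. Let $a$ be
one of our tuples whose growing components are all tall, and let $\zeta$ be a
subterm of a composite of our maps. Then $\zeta(a)$ is tall if and only if
$\zeta$ contains a growing variable, and in that case
\begin{equation}\label{eq:ell}
\ell(\zeta(a))=d(\zeta)+\ell\bigl(a[\first(\zeta)]\bigr).
\end{equation}

\begin{lemma}\label{lem:C}
There is a small number $C$ such that, for all $u\in S$,
\begin{enumerate}
\item[(a)] $\hgt(h_u[e])\le C$ for every fixed register $e$ of $q$, and
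\item[(b)] $|d(h_u[e])-d(g_u[e])|\le C$ for every leading register $e$ of $q$.
\end{enumerate}
\end{lemma}
\begin{proof*}
In each part we first show that the quantity is bounded on $S$, and then that the
bound is small.

(a) If the heights were unbounded, we could choose $u_1,\dots,u_{K+1}$ one after
another so that $h_{u_i}[e]$ is higher than the $e$-components of all earlier
threads. This would give $K+1$ distinct threads.

A path in the term $h_u[e]$ is produced along a branch of $u$. At each node of
this branch it passes through one register, and each transition contributes at
most $|A|$ edges. If the path is longer than a suitable small number, then two
nodes have the same profile and the same register, and the path gains length
between them. Repeating the segment between these nodes would give unbounded
heights within $S$.

(b) Put $\delta(u)=d(h_u[e])-d(g_u[e])$. The register $x=\first(h_u[e])$ does not
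depend on $u$, and it is leading because $\eta=\eta\varphi$. Therefore
\[
\delta(u_1\cdots\underline{u_i}\cdots u_n)=
\delta(u_i)+\sum_{j<i}\bigl(d(f_{u_j}[x])-d(g_{u_j}[e])\bigr).
\]
If $\delta$ were unbounded, we could choose $u_1,\dots,u_{K+1}$ one after another
so that these $K+1$ numbers are distinct. Take a threshold for these patterns and
a value of $p$. Apply $f_{u_1}$ to this value until its growing components are
tall, and start the threads there. By~\eqref{eq:ell}, their $e$-components have
$K+1$ different $\ell$-values, a contradiction.

Now consider the two paths that define $d(h_u[e])$ and $d(g_u[e])$. At each spine
node, each of them passes through one register. The way in which it continues is
determined by this register, the transition, and the profile of the next spine
node. Suppose that two spine nodes agree in their profiles and in both registers.
Then the segment between them can be removed or repeated within $S$, and each
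copy of it adds the same amount to $\delta$. As $\delta$ is bounded, this amount
is $0$. So every value of $\delta$ is attained on a pattern with a small number
of spine nodes.
\end{proof*}

\subsection{Construction of a Small Cover}

For $u\in S$ let
\[
\Gamma_u=\{(z,y)\in\TT^{\ar(p)}\times\TT^{\ar(q)}\mid h_u(z)=g_u(y)\}.
\]
We say that $u$ \emph{hits} $y$ from $z$ if $(z,y)\in\Gamma_u$. A \emph{cover} is
a pair $(z,Y)$, with $Y$ finite, such that every $u\in S$ hits some element of
$Y$ from $z$.

\begin{lemma}\label{lem:coversize}
There is a cover $(z,Y)$ in which $|Y|$ is small. Moreover, there are only
finitely many sets $\Gamma_u$ with $u\in S$.
\end{lemma}
\begin{proof*}
\emph{Step 1: minimal covers.}
Start from a value of $p$ and take a stack of patterns from $S$ whose set $Y$ of
threads is as large as possible. Let $z$ be the value of the $f$-run at its top.
One more pattern cannot create a new thread, so $(z,Y)$ is a cover. Each
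$\Gamma_u$ is thus a flat that meets $\{z\}\times Y$. Hence these flats have
bounded height and are finite in number. Let $S_0\subseteq S$ be a finite set
that contains a pattern for each of them, and fix $w\in S_0$.

From now on, let $(z,Y)$ be any cover with $|Y|$ minimal. To \emph{move} it by
$u\in S$ means to replace it by $(f_u(z),g_u(Y))$. The result is a cover, since
$u\,\underline{u'}\in S$ for all $u'\in S$, and it has the same size. By
minimality we obtain:
\begin{itemize}
\item[($*$)] After any sequence of moves, every element of $Y$ is hit from $z$ by
some pattern in $S_0$.
\end{itemize}
Take a threshold for $S_0$ and the tuples of the cover. Move by $w$ until all
growing components of all tuples of the cover are tall.

\emph{Step 2: groups.}
Let $Y=\{y^1,\dots,y^L\}$. By ($*$), we can move successively by patterns
$u_1,\dots,u_L\in S_0$ such that $u_i$ hits the current image of $y^i$. The final
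image of $y^i$ is then $h_{w_i}(z)$, where
$w_i=u_1\cdots\underline{u_i}\cdots u_L\in S$, and $z$ is the tuple before these
moves.

All $w_i$ have the same map $g$. So, by Lemma~\ref{lem:C} and~\eqref{eq:ell}, the
images split into a small number of \emph{groups} within which the fixed
components agree and the leading components have equal $\ell$-values. Move once
more by $w$, and call the result $(z,Y)$ again. By (G1), (G2) and~\eqref{eq:ell},
the elements of a group now agree in all non-growing components, and in the
$\ell$-values of all growing components.

Moreover, distinct elements of a group differ in a looping component. Indeed,
before the last move they differed in some component $e_0$. Since $g_w$ is
nondeleting and $\gamma$ is idempotent, $e_0$ occurs in $g_w[e]$ for some $e$
that is fixed or looping. So they now differ in $e$, and $e$ cannot be fixed.

It remains to show that each looping component $e$ takes at most $m$ values
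within a group. Then each group has at most $m^m$ elements, and $|Y|$ is small.

\emph{Step 3: tracing a component back to $z$.}
Write $f=f_w$, $g=g_w$, $z_n=f^n(z)$, and $y_n=g^n(y)$ for $y\in Y$. Let
$\lambda$ be a position of $e$ in $g[e]$. It is nonempty, and
$y_n[e]/\lambda^n=y[e]$. Let $H$ be the maximal height of the elements of $Y$.
By (G2) and~\eqref{eq:ell} there is an $N$ with $\ell(z_N[x])>H$ for all growing
$x$. Choose $n\ge N$ such that $\hgt(y_n[e])>\hgt(z_N)$ for all $y\in Y$. We claim
that for each $y\in Y$ there are a prefix $\pi$ of $\lambda^n$ and a growing
register $x$ with
\begin{equation}\label{eq:ray}
y_n[e]/\pi=z_N[x].
\end{equation}

By ($*$), we have $h_u(z_n)=g_u(y_n)$ for some $u\in S_0$. Let $\kappa$ be a
position of $e$ in $g_u[e]$, and let $\zeta=(h_uf^{n-N})[e]$. Then $\zeta(z_N)$
has the subtree $y_n[e]$ at $\kappa$, and the subtree $y[e]$ at
$\kappa\lambda^n$. The tree $y[e]$ is tall, but it is lower than every growing
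component of $z_N$. So it is not the value of a subterm of $\zeta$.

Hence $\kappa\lambda^n$ lies strictly below an occurrence of a variable $x$ in
$\zeta$. This variable is growing, because $z_N[x]$ is tall. Its occurrence lies
below $\kappa$, because $y_n[e]$ is higher than $z_N[x]$. This
proves~\eqref{eq:ray}.

\emph{Step 4: at most $m$ values.}
Suppose that $m+1$ elements of one group have distinct $e$-components. Two of
them, $y$ and $y'$, satisfy~\eqref{eq:ray} with the same $x$. Let $\pi$ and
$\pi'$ be their prefixes of $\lambda^n$, say with $\pi=\pi'\mu$. Putting
$\zeta=g^n[e]$, we have
\[
\zeta(y)/\pi'\mu\;=\;z_N[x]\;=\;\zeta(y')/\pi'.
\]
If $\mu$ is empty, then following the rest of $\lambda^n$ gives $y[e]=y'[e]$,
contrary to our choice. So $\mu$ is nonempty. Let $J\ge1$ be maximal such that
$\pi'\mu^J$ is a position of the term $\zeta$.

Since $y$ and $y'$ are in the same group, \eqref{eq:ell} shows that $\zeta(y)$
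and $\zeta(y')$ have equal $\ell$-values at every position of $\zeta$. Thus, for
$0\le j\le J$, the position $\pi'\mu^{j+1}$ exists in $\zeta(y)$, and
\[
\ell\bigl(\zeta(y)/\pi'\mu^{j+1}\bigr)=
\ell\bigl(\zeta(y')/\pi'\mu^{j}\bigr)=
\ell\bigl(\zeta(y)/\pi'\mu^{j}\bigr).
\]
It follows that $\ell(\zeta(y)/\pi'\mu^{J+1})=\ell(z_N[x])>H$. But
$\pi'\mu^{J+1}$ is not a position of $\zeta$. So the tree at this position is a
subtree of a component of $y$, and its height is at most $H$. This is a
contradiction.
\end{proof*}

\begin{lemma}\label{lem:cover}
There is a cover $(z^*,Y^*)$ all of whose tuples have small height.
\end{lemma}
\begin{proof*}
Let $k$ be the small size given by Lemma~\ref{lem:coversize}. For $u\in S$, let
$X_u$ be the $k$-closed set of points $(z,y^1,\dots,y^k)$ with
$h_u(z)\in\{g_u(y^1),\dots,g_u(y^k)\}$. We need a point of small height in the
nonempty set $X=\bigcap_{u\in S}X_u$.

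Suppose that a point $(z,y^1,\dots,y^k)$ lies outside $X$. Consider the register
transducer that reads contexts and guesses three runs on them. Its states are the
profiles. It treats the hole as a constant whose value is the given point, and it
evaluates the $h$-run on $z$ and the $g$-run on each $y^i$. Its numbers of states
and of registers are small. By Lemma~\ref{lem:check}(a), the point lies outside
$X_u$ for some $u\in S$ of small height.

So $X$ is the intersection of the $X_u$ for these finitely many $u$. Distributing
this intersection, we obtain a union of solution sets of systems whose terms have
small height. One of these systems is satisfiable, and Lemma~\ref{lem:flats}(a)
applies.
\end{proof*}

\subsection{Correctness of $A_B$ for a Computable Bound $B$}

Call $w\in S$ \emph{stable} if $(z,y)\in\Gamma_w$ implies
$(f_w(z),g_w(y))\in\Gamma_w$.

\begin{lemma}\label{lem:over}
Let $w\in S$ be stable and let $(z,y)\in\Gamma_w$. Start the $f$-, $h$- and
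$g$-runs of $w$ on $z$, $z$ and $y$, respectively. Then their three values at any
node $v$ can be overwritten by tuples of small height, so that the resulting root
values $z',y',y''$ satisfy
\[
y'=y''\qquad\text{and}\qquad(z',y'')\in\Gamma_w .
\]
\end{lemma}
\begin{proof*}
View the two conditions as systems of equations $\Theta_1$ and $\Theta_2$. Their
unknowns are the triple $a$ written at $v$ and the pair of tuples at the hole. By
stability, both systems hold for the unmodified runs started on any point of
$\Gamma_w$.

Replace the part of $w$ below $v$ by a small part with the same profile, and call
the result $w'\in S$. Let $(z^*,Y^*)$ be as in Lemma~\ref{lem:cover}. The cover
property for $w'$ yields a solution of $\Theta_1$ of small height. The cover
property for $w'\,\underline{w}$ yields a solution of $\Theta_2$ of small height.
So both systems are equivalent to solved forms of small height.

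Choose $y^*\in Y^*$ with $(z^*,y^*)\in\Gamma_w$. The conjunction of $\Theta_1$ and
$\Theta_2$ remains satisfiable when the pair at the hole is fixed to $(z^*,y^*)$.
By Lemma~\ref{lem:flats}(a), it has a solution $(a,(z^*,y^*))$ of small height.

If $v$ is on the spine, then the pair at the hole does not occur in the systems,
and we are done. Otherwise, the unmodified triple $a^0$ at $v$ does not depend on
the pair at the hole. So $(a^0,(z^*,y^*))$, $(a,(z^*,y^*))$ and $(a^0,(z,y))$ are
solutions. By (R), so is $(a,(z,y))$.
\end{proof*}

We use the following theorem of Seidl~\cite{Sei89}. His two criteria are merged
here into one; in~\cite{GLN26} they appear as heavy cycles and barbells.

\begin{proposition}[Seidl]\label{prop:seidl}
A tree automaton is not finitely ambiguous if and only if there are useful states
$p,q$, possibly equal, and a context with runs from $p$ to $p$, from $p$ to $q$,
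and from $q$ to $q$, of which the first two are different. Finite ambiguity is
decidable in polynomial time. A finite degree of ambiguity is at most doubly
exponential in a polynomial in the size of the automaton.
\end{proposition}

\begin{lemma}\label{lem:finamb}
There is an elementary function $\beta$ such that $A_{\beta(|A|)}$ is finitely
ambiguous for every finite-valued register transducer $A$.
\end{lemma}
\begin{proof*}
Let $B=\beta(|A|)$ exceed the small bounds on the overwriting tuples below.
Suppose that $A_B$ is not finitely ambiguous. Apply Proposition~\ref{prop:seidl}
to $A_B$ and project the runs to $A$. We obtain a pattern $u$, a run into $p$ on a
tree $s_0$, and a run from $q$ to a final state on an upper context, with the
following property. If $n$ copies of $u$ are stacked between $s_0$ and the upper
context, then the $n$ choices of the underlined copy give $n$ distinct
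non-redundant runs. Every stack of copies of $u$ with one underlined copy inherits
this property.

Choose $M\ge1$ such that $f_u^M$ and $g_u^M$ have idempotent types. Then
$u'=u^M\,\underline{u}\,u^{2M-1}$ belongs to a class $S$. Let
$\Gamma^{(j)}=\Gamma_{u'^{\,j}\underline{u'}}$. Then $\Gamma^{(j+1)}$ is the
preimage of $\Gamma^{(j)}$ under $(f_{u'},g_{u'})$. By Lemma~\ref{lem:coversize},
this sequence is ultimately periodic. So $\Gamma^{(2j-1)}=\Gamma^{(j-1)}$ for some
$j\ge1$, and hence $w=u'^{\,j-1}\,\underline{u'}$ is stable.

Write $f,h,g,\Gamma$ for $f_w,h_w,g_w,\Gamma_w$, and let $D$ be the projection of
$\Gamma$ to its first entry. We note two facts.
\begin{enumerate}
\item[(i)] If $z\in D$, then $f(z)\in D$ and $hf(z)=gh(z)$. Indeed,
$(z,y)\in\Gamma$ gives $(f(z),h(z))=(f(z),g(y))\in\Gamma$.
\item[(ii)] If $z$ is a value of $p$, then $f^K(z)\in D$. Indeed, two threads
$i<j\le K+1$ on a stack of copies of $w$ coincide. Hence $f^{j-1}(z)\in D$, and
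(i) applies.
\end{enumerate}

Stack $2K+2$ copies of $w$ between $s_0$ and the upper context. Let $\rho$ and
$\rho'$ be the runs that underline copies $2K+1$ and $2K+2$, respectively. Let
$z_i$ be the value of the $f$-run on top of copy $i$. By (i) and (ii), we have
$z_i\in D$ for $i\ge K$, and the two runs have the same output. We show that they
are $B$-close. Let $v$ be a node.

\emph{Case 1: $v$ lies in the upper context.} The runs agree on this context and
enter it with the same value. Overwrite both values by the same tuple of
constants.

\emph{Case 2: $v$ lies in $s_0$ or in one of the lowest $K$ copies.} Both runs
have the same state at $v$. Overwrite both values by one value of this state that
has small height. The new $z_K$ is still a value of $p$. So the new $z_{2K}$ lies
in $D$ by (ii), and the outputs are equal by (i).

\emph{Case 3: $v$ lies in copy $i>K$.} Apply Lemma~\ref{lem:over} to a point
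$(z_{i-1},y)\in\Gamma$. For $i=2K+2$, take $y=h(z_{2K})$, which is possible by (i).
\begin{itemize}
\item If $i\le2K$, then both runs use the $f$-run in this copy. Their new value
$z'$ lies in $D$, so the outputs are equal by (i).
\item If $i=2K+1$, then $\rho$ now yields $y'$ and $\rho'$ yields $z'$. Since
$(z',y')\in\Gamma$, their values agree after the next copy.
\item If $i=2K+2$, then $\rho$ now yields $y''$ and $\rho'$ yields $y'=y''$.
\end{itemize}
Thus the distinct runs $\rho$ and $\rho'$ are $B$-close, and one of them is
redundant. This is a contradiction.
\end{proof*}

Conversely, if $A_B$ is finitely ambiguous, then $A$ is finite-valued, because the
two are equivalent. With Proposition~\ref{prop:seidl} we obtain:

\begin{theorem}\label{thm:reg}
It is decidable in elementary time whether a register transducer $A$ is
finite-valued. If it is, then $\val(A)$ is bounded by an elementary function of
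$|A|$.
\end{theorem}

\section{Valuedness of Arbitrary Compositions}

A bottom-up transducer is effectively a composition of two top-down
transducers~\cite{Eng75}. So the following result covers the same compositions as
the main theorem of~\cite{MSV22}.

\begin{theorem}\label{thm:main}
Let $\tau$ be a composition of top-down and bottom-up tree transducers.
\begin{enumerate}
\item The number $\val(\tau)\in\mathbb N\cup\{\infty\}$ is computable.
\item If $\val(\tau)=k<\infty$, then one can construct $k$ deterministic top-down
tree transducers with look-ahead whose union is $\tau$.
\item If $\val(\tau)<\infty$, then it is decidable for every composition $\tau'$
whether $\tau'\subseteq\tau$, and whether $\tau'=\tau$.
\end{enumerate}
\end{theorem}
\begin{proof*}
1. By Lemma~\ref{lem:comp}, $\tau$ is finite-valued if and only if $A^{\tau,2}$
is. This is decidable by Theorem~\ref{thm:reg}. Emptiness of $\tau$ is emptiness
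of $A^{\tau,2}$.

For $k\ge1$, Lemma~\ref{lem:comp} also shows that $\tau$ is $k$-valued if and only
if $A=A^{\tau,k+1}$ is. To test this, form the product of $k+1$ copies of $A$.
Check by Lemma~\ref{lem:check}(b) that all values of all tuples of final states
have two equal entries; this is a $\binom{k+1}{2}$-closed condition. If $\tau$ is
nonempty and finite-valued, try $k=1,2,\dots$ until the test succeeds.

2. Let $k\ge1$. By Lemma~\ref{lem:comp}, $A=A^{\tau,k+1}$ is equivalent to $\tau$.
Whether a tree automaton is $k$-ambiguous is decidable by a product construction.
So, by Lemma~\ref{lem:kamb}, we can find a $B$ such that $A_B$ is $k$-ambiguous.
For $1\le j\le k$, the runs that are the $j$-th accepting run on their input, in
lexicographic order, form a regular language. Restricting $A_B$ to them gives a
$1$-ambiguous register transducer $U_j$. The union of $U_1,\dots,U_k$ is $\tau$.

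Each $U_j$ is the composition of a top-down relabeling, which guesses the run, and
a top-down transducer with one state for each register. Every functional
composition of transducers can effectively be turned into a deterministic top-down
transducer with look-ahead~\cite{Eng78}.

3. If $\tau'$ is not finite-valued, both answers are negative. Otherwise $\tau'$
is realized by a register transducer $A'$, as in part~2. For
$I\subseteq\{1,\dots,k\}$, let $L_I$ be the regular set of inputs that are
accepted by exactly the $U_i$ with $i\in I$. Form the product of $A'$, these
$U_i$, and an automaton for $L_I$. Check by Lemma~\ref{lem:check}(b) that the
output of $A'$ always equals the output of one of these $U_i$. The inclusion
$\tau'\subseteq\tau$ holds if and only if this check succeeds for every $I$. The
converse inclusion is tested in the same way.
\end{proof*}

\begin{theorem}\label{thm:compl}
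Let $n\ge1$, and consider compositions of $n$ top-down tree transducers.
\begin{enumerate}
\item Functionality is $n$-\textsc{Exptime}-complete. So is $k$-valuedness, both
for each fixed $k\ge1$ and for $k$ given in unary.
\item Finite-valuedness is $n$-\textsc{Exptime}-hard and belongs to
$(n+c_0)$-\textsc{Exptime}, where $c_0$ is an absolute constant.
\end{enumerate}
If $n$ is part of the input, then all these problems are
\textsc{Tower}-complete~\cite{Sch16}.
\end{theorem}
\begin{proof*}
The test for $k$-valuedness in the previous proof takes time
$|A|^{\mathrm{poly}(m,k)}$. By Lemma~\ref{lem:comp}, $|A|$ is $n$-fold exponential,
and the bound $m$ on registers and input ranks is $(n-1)$-fold exponential. So the
total time is $n$-fold exponential. The upper bound in part~2 follows from
Lemma~\ref{lem:comp} and Theorem~\ref{thm:reg}. The lower bounds are proved in
Appendix~\ref{app:low}, by a reduction that is uniform in $n$.
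\end{proof*}

\section{Conclusion}

We have shown that the valuedness of a composition of tree transducers can be
computed, and that a composition of finite valuedness $k$ splits into $k$
deterministic transducers with look-ahead. No smaller number is possible. As a
consequence, equivalence of finite-valued compositions is decidable. Two
quantitative questions remain open. We have not determined the exact complexity of
finite-valuedness for a fixed number $n$ of transducers; it may well be
$n$-\textsc{Exptime}. Also, our proof of Lemma~\ref{lem:kamb} gives no bound on
the size of the $k$ deterministic transducers.

\appendix

\section{Testing Disjunctions of Equations}\label{app:alg}

We prove Lemma~\ref{lem:check}(b). A list $L$ of tuples \emph{implies} a tuple $a$
if every $c$-closed set that contains $L$ also contains $a$.

For each state $q$ we keep a list $L_q$ of values of $q$, initially empty. We
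repeatedly apply a transition to entries of the lists, and we append the result to
the list of the target state unless that list implies it. Read backwards, each list
satisfies the hypothesis of Lemma~\ref{lem:flats}(d). So it has at most $(c+1)^m$
entries. All entries are stored in one directed acyclic graph, of size
$N\le|P|(c+1)^m|A|$.

When nothing more can be appended, $L_q$ implies every value of $q$. We show this
by induction on runs. Let $X'\supseteq L_q$ be $c$-closed, and consider a
transition into $q$. The preimage of $X'$ contains the product of the lists of the
children. Fixing all arguments but one leaves a $c$-closed set. So, by the
induction hypothesis, we may replace the lists by the actual values of the
children, one at a time. Hence the result of the transition lies in $X'$. It
therefore suffices to test whether $L_p\subseteq X$.

It remains to test implication. The \emph{span} of a nonempty finite set is the
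least flat that contains it. By considering dimensions, it is the span of at most
$m+1$ of its points. So $L$ does not imply $a$ if and only if there are at most $c$
subsets of $L$, each with at most $m+1$ points, whose spans together contain $L$
but not $a$. There are $(c+1)^{\mathrm{poly}(m,c)}$ choices of such subsets.

We compute the span of $b_1,\dots,b_h$ as follows. For a variable $y$, let
$\bar y=(b_1[y],\dots,b_h[y])$. Process the variables in order of nondecreasing
size of $b_1[y]$. Call an $h$-tuple of trees \emph{expressible} if it equals
$\bar x$ for a variable $x$ already declared free, or if all its trees have the same
root symbol and all tuples of corresponding children are expressible. If $\bar y$ is
expressible, record the resulting equation for $y$. Otherwise declare $y$ free. With
memoization on tuples of nodes of the graph, this takes time $N^{O(m)}$, and so does
testing the recorded equations on a given tuple.

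The recorded equations hold at $b_1,\dots,b_h$. Suppose that some other equation
holds at these points but does not follow from the recorded ones. Substituting and
decomposing, we obtain an equation $y=\zeta$ in the free variables, with
$\zeta\ne y$, that holds at all $b_i$. If $\zeta$ is a variable, then the later of
the two variables was expressible. Otherwise all variables of $\zeta$ were processed
before $y$, so $\bar y$ was expressible. Both cases are impossible. Hence the
recorded equations define the span. \qed

\section{The Lower Bound}\label{app:low}

We first show that emptiness of compositions of $n$ transducers is
$n$-\textsc{Exptime}-hard, using Stockmeyer's nested counters~\cite{Sto74}. Let
$e_0=N$ and $e_{j+1}=2^{e_j}$. By~\cite{CKS81}, it suffices to simulate an
alternating Turing machine that uses space $e_{n-1}$, where $N$ is polynomial in the
length of its input. We may assume that every non-halting configuration has two
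successors.

Words are monadic trees, and each letter has a \emph{level}. A \emph{$0$-block} is a
word of $N$ letters of level $0$. A \emph{$(j+1)$-block} is a word
$b_0c_0b_1c_1\cdots$ of $e_{j+1}$ \emph{cells} $b_ic_i$. Here $c_i$ is a letter of
level $j+1$. The \emph{address} $b_i$ is a $j$-block whose letters of level $j$ carry
two binary tracks, holding the numbers $i$ and $i+1\bmod e_{j+1}$. The tracks of a
$j$-block always refer to its $e_j$ letters of level $j$.

A \emph{request} of level $j$ is a tagged word of one of two kinds:
\begin{itemize}
\item a word $w$, asking whether $w$ is a $j$-block;
\item a word $w\#w'$, asking whether a given track of $w$ equals a given track of
$w'$.
\end{itemize}
We construct transducers $V_j$ of polynomial size such that $V_j\ci\cdots\ci V_0$ has
an output on a request of level $j$ if and only if the answer is yes. For the second
kind we require this only if $w$ and $w'$ are $j$-blocks. Each $V_j$ also has the
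rules $q_0(\wedge(x_1,x_2))\to\wedge(q_0(x_1),q_0(x_2))$ and
$q_0(\mathit{true})\to\mathit{true}$. So a conjunction of requests is accepted if and
only if each of them is.

The transducer $V_0$ counts up to $N$. For an equality request, it starts one copy
for each of the $N$ positions. The transducer $V_{j+1}$ outputs a conjunction of
requests of level $j$, as follows.
\begin{itemize}
\item For an equality request, it starts one copy at each cell of $w$. This copy
outputs the address of its cell, guesses a cell of $w'$ whose letter matches on the
given tracks, and outputs the address of that cell. The two addresses form a request
to compare their first tracks.
\item For a block request, one copy checks the following finite-state conditions. The
word is a sequence of nonempty words of lower levels, each followed by one letter of
level $j+1$. In each address, the second track is the cyclic successor of the first.
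The first track of the first address is zero, and the second track is zero in exactly
the last address. Further copies issue a block request for each address, and a request
to compare its second track with the first track of the next address.
\end{itemize}
Correctness follows by induction on $j$.

We encode an accepting computation by a finite binary tree in which each node is
replaced by an $(n-1)$-block with three tracks. The tracks hold a configuration and
its two successors; for an existential configuration, the chosen successor is written
twice. Our first transducer checks that the root is initial, that the leaves are
accepting, and that the three tracks of each inner node fit together. These are
finite-state conditions of polynomial size. Along the branches it also acts like
$V_{n-1}$. It treats a block request for each node and, for each edge, an equality
request between a successor track of the parent and the first track of the child. It
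is followed by $V_{n-2},\dots,V_0$. This composition of $n$ transducers is nonempty if
and only if the machine accepts. It is constructed in time polynomial in $N$, $n$ and
the size of the machine.

Finally, add a new binary root symbol. Its first subtree is translated as before. Its
second subtree is a word that the first $n-1$ transducers leave unchanged, and that
the last one relabels nondeterministically with two letters. The new composition is
empty if the machine rejects, and it has infinite valuedness if the machine accepts.
Since $n$-\textsc{Exptime} is closed under complement, functionality, $k$-valuedness
and finite-valuedness are all $n$-\textsc{Exptime}-hard. \qed

\end{document}
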